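\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\proof}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\hfill$\square$\smallskip}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\x}{{\bf x}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cwe}{cwe}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large\bf A Short Proof of the Gleason Theorem for\\[3pt]
Generalized Doubly-Even Self-Dual Codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{\baselineskip}

\noindent
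{\bf ABSTRACT}
Nebe, Quebbemann, Rains and Sloane determined a finite group fixing the
complete weight enumerators of doubly-even self-dual codes over $\F_q$,
$q=2^f$, and found its invariant ring for $q=4$ by computation. We give
short proofs that can be checked by hand. The group is obtained from three
commutation rules, and the invariant ring from a congruence modulo $p$ for
the extended quadratic-residue code of length $p+1$.

\section{Introduction}

Gleason's theorem of 1970 \cite{Gle70} says that the weight enumerator of a
binary doubly-even self-dual code is fixed by a group of order 192, whose
invariants are the polynomials in the weight enumerators of the extended
Hamming and Golay codes. Quebbemann \cite{Que91} carried the notion of a
doubly-even code over to the fields $\F_q$ with $q=2^f$; for $q=4$ one gets
the Type II codes of \cite{Gab}.

The analogue of Gleason's theorem for these codes is the main result of
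Nebe, Quebbemann, Rains and Sloane \cite{NQRS}, and it has two parts.
First, the complete weight enumerators are fixed by a Clifford-Weil group
$G_f$, which has a normal subgroup of order $4q^2$ ($f$ even) or $8q^2$
($f$ odd) with quotient $\SL_2(\F_q)$ \cite[Theorems 11 and 16]{NQRS}.
Second, for $q=4$ the invariant ring is generated by the weight enumerators
of four quadratic-residue codes and one further polynomial of degree 40
\cite[Theorem 13]{NQRS}.

In \cite{NQRS} the structure of $G_f$ is derived from the representation
and the automorphisms of an extraspecial group, a code of length 4, and a
double character sum. Another derivation \cite[Section 5]{NRS04}, which
also covers multiple weight enumerators, rests on the theory of form rings
\cite{book}. The case $q=4$ is settled in \cite{NQRS} by three
computations. A group of order 7680 is identified in the list of Shephard
and Todd \cite{ST54}, a Molien series is calculated, and so is the Jacobi
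matrix of the four weight enumerators, the last of which is a sum over
$4^{10}$ words.

In this paper we prove both parts in full (Theorems \ref{inv} and
\ref{struct}, and Theorem \ref{f4}). For the first part we keep the plan of
\cite{NQRS}, classical since Weil \cite{Weil}, of letting the group act on
translations and sign changes. However, the kernel of this action can be
read off from the image of a single vector, and its scalars from the field
containing the matrix entries. No representation theory, automorphism
group, auxiliary code or Gauss sum is then needed.

For the second part the argument is different, and all three computations
disappear. Suppose that a group element has an eigenvalue of order $p+1$,
with $p$ prime. Every homogeneous invariant of degree $1,\ldots,p$ vanishes
on the eigenspace. The weight enumerator of the extended quadratic-residue
code of length $p+1$ does not, because modulo $p$ it becomes the standard
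Hermitian form. So it is a new generator. The use of eigenspaces is
familiar from Springer \cite{Spr74}, and congruences for quadratic-residue
codes were obtained from their automorphisms by Mykkeltveit, Lam and
McEliece \cite{MLM72}; we have not seen the two combined in this way. From
invariant theory we use only two textbook facts about reflection groups,
stated in Section \ref{secf4}.

The final section is a supplement on which nothing else depends. It proves
that the invariant ring is spanned by weight enumerators for every $q$, a
fact that \cite{NQRS} quotes from \cite{book}. The applications to extremal
codes in \cite{NQRS} are not discussed here.

\section{Doubly-even codes}

In this section we fix notation, mostly that of \cite{NQRS}, and construct
the codes needed for $q=4$.

Let $\F:=\F_q$ with $q=2^f$. A {\sf code} is a subspace $C\leq\F^{\,n}$,
and $C^\perp$ is its dual with respect to $y\cdot z:=\sum_j y_jz_j$. For
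$y\in\F^{\,n}$ put
$$e_1(y):=\sum_j y_j,\qquad e_2(y):=\sum_{j<k}y_jy_k .$$

\begin{defn}
A code is {\sf doubly-even} if $e_1$ and $e_2$ vanish on it.
\end{defn}

Such a code satisfies $C\subseteq C^\perp$, because
\begin{equation}\label{polar}
e_2(y+z)=e_2(y)+e_2(z)+e_1(y)e_1(z)+y\cdot z .
\end{equation}
Hence it is {\sf self-dual}, $C=C^\perp$, exactly when $\dim C=n/2$.

Let $\tau:\F\to\F_2$ be the trace and $\psi(a):=(-1)^{\tau(a)}$. The maps
$a\mapsto\psi(ta)$, $t\in\F$, are the $q$ distinct characters of the
additive group of $\F$. Fix an $\F_2$-basis $b_1,\ldots,b_f$ of $\F$ with
$\tau(b_jb_k)=\delta_{jk}$ (one exists by \cite{Lem75}). Let $\wt(a)$ be
the number of non-zero coordinates of $a\in\F$ in this basis, and put
$\chi(a):=i^{\wt(a)}$, where $i=\sqrt{-1}$. Since $\tau(ab)$ is the parity
of the number of non-zero coordinates common to $a$ and $b$,
\begin{equation}\label{chi}
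\chi(a+b)=\chi(a)\chi(b)\psi(ab).
\end{equation}
Taking $b=a$ gives $\chi(a)^2=\psi(a^2)=\psi(a)$.

Now let $p\equiv3\pmod4$ be a prime and $\alpha$ a primitive $p$-th root of
unity in an extension of $\F_4$. The product of the $X-\alpha^s$, over the
non-zero squares $s$ modulo $p$, lies in $\F_4[X]$ because 4 is a square.
It generates an ideal of dimension $(p+1)/2$ in $\F_4[X]/(X^p-1)$. The
{\sf extended quadratic-residue code} $Q_{p+1}$ consists of the words
$(c_0,\ldots,c_{p-1},c(1))$, where $c(X)=\sum_jc_jX^j$ runs through this
ideal. The following is known \cite{Gab}; we give a direct proof.

\begin{prop}\label{QR}
The code $Q_{p+1}$ is doubly-even and self-dual.
\end{prop}

\proof
Clearly $e_1$ vanishes on it. For $k\not\equiv0\pmod p$ one of $\pm k$ is a
square, so $c(X)c(X^{-1})$ vanishes at $\alpha^k$. Comparing the values at
$X=1$ as well, we get
$$c(X)c(X^{-1})=c(1)^2(1+X+\cdots+X^{p-1}).$$
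Add the coefficients of $X,X^2,\ldots,X^{(p-1)/2}$. As $(p-1)/2$ is odd,
this gives $\sum_{0\leq j<k<p}c_jc_k=c(1)^2$. The last coordinate
contributes another $c(1)^2$ to $e_2$, so $e_2=0$. Finally, the dimension
is half the length.
\eb

\section{Complete weight enumerators}

In this section we define the group $G_f$ and show that it fixes the weight
enumerators.

Let $V$ be the space of linear forms in $\C[x_a\mid a\in\F]$. The group
$\GL(V)$ acts on this ring by algebra automorphisms, and $\Inv(G)$ denotes
the ring of invariants of a subgroup $G$. For $y\in\F^{\,n}$ write
$\x_y:=x_{y_1}\cdots x_{y_n}$.

\begin{defn}
The {\sf complete weight enumerator} of a code $C$ is
$\cwe(C):=\sum_{c\in C}\x_c$. The {\sf Clifford-Weil group}
$G_f\leq\GL(V)$ is generated by the maps
$$m_r(x_a):=x_{ra},\qquad d_r(x_a):=\chi(ra)x_a,\qquad
h(x_a):=q^{-1/2}\sum_{b\in\F}\psi(ab)x_b ,$$
where $r\in\F^*$.
\end{defn}

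These generators are unitary in the basis $(x_a)$, and
$m_r^{q-1}=d_r^4=h^2=\id$.

\begin{thm}\label{inv}
If $C$ is a doubly-even self-dual code over $\F$, then
$\cwe(C)\in\Inv(G_f)$.
\end{thm}

\proof
This is the usual argument. The definitions and repeated use of
(\ref{chi}) give
\begin{equation}\label{act}
\begin{gathered}
m_r(\x_y)=\x_{ry},\qquad
d_r(\x_y)=\chi(re_1(y))\,\psi(r^2e_2(y))\,\x_y,\\
h(\x_y)=q^{-n/2}\sum_{z\in\F^{\,n}}\psi(y\cdot z)\,\x_z .
\end{gathered}
\end{equation}
So $m_r$ permutes the terms of $\cwe(C)$ and $d_r$ fixes each of them. Also
$h$ fixes their sum, since $\sum_{c\in C}\psi(c\cdot z)$ is $q^{n/2}$ for
$z\in C^\perp=C$ and is 0 otherwise.
\eb

\section{The structure of the groups $G_f$}

Let $Z$ be the group of roots of unity in the field $\Q(i,\sqrt q)$,
regarded as scalar matrices. This field is $\Q(i)$ for even $f$ and the
eighth cyclotomic field for odd $f$, so $Z$ is cyclic of order 4 or 8
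respectively. For $u,v\in\F$ define
$$w_{u,v}(x_a):=\psi(va)\,x_{a+u}.$$
No two of these maps are proportional, and
$w_{u,v}w_{u',v'}=\psi(vu')\,w_{u+u',v+v'}$. Hence
$$N:=\{zw_{u,v}\mid z\in Z,\ u,v\in\F\}$$
is a group with $N/Z\cong\F\oplus\F$. In this section we prove the
following.

\begin{thm}\label{struct}
The group $N$ is a normal subgroup of $G_f$ with quotient $\SL_2(\F)$, and
$Z$ is the center of $G_f$. Thus
$$G_f\cong Z.(\F\oplus\F).\SL_2(\F),$$
with $Z\cong\Z/4\Z$ for even $f$ and $Z\cong\Z/8\Z$ for odd $f$.
\end{thm}

\proof
Applying both sides to $x_a$, and using (\ref{chi}) in the second line, one
finds
\begin{equation}\label{rules}
\begin{aligned}
m_r\,w_{u,v}&=w_{ru,\,v/r}\,m_r,\\
d_r\,w_{u,v}&=\chi(ru)\,w_{u,\,v+r^2u}\,d_r,\\
h\,w_{u,v}&=\psi(uv)\,w_{v,u}\,h .
\end{aligned}
\end{equation}
So $G_f$ permutes the lines $\C w_{u,v}$ by conjugation, and its action on
the labels $(u,v)$ is a homomorphism $\pi:G_f\to\SL_2(\F)$. Every element
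of $\F$ is a square, so the $d_r$ and $hd_rh$ yield all the elementary
matrices, and $\pi$ is onto. We show that $\ker\pi=N$.

Let $g\in\ker\pi$, say $gw_{u,v}=\lambda(u,v)w_{u,v}g$. Like $x_0$, the
vector $g(x_0)$ is a common eigenvector of the diagonal maps $w_{0,v}$.
The $x_a$ belong to distinct characters, so $g(x_0)=zx_s$ for some
$z\in\C^*$ and $s\in\F$. The map $a\mapsto\lambda(a,0)$ is a character,
say $a\mapsto\psi(ta)$. Therefore
$$g(x_a)=gw_{a,0}(x_0)=\psi(ta)\,w_{a,0}(zx_s)=z\,w_{s,t}(x_a).$$
The number $z$ is a matrix entry of $g$, so it lies in $\Q(i,\sqrt q)$. It
is a root of unity, because $z^q=\pm\det g$ and the generators of $G_f$
have finite order. Thus $g\in N$. If $g$ is central, then $\lambda=1$,
which forces $s=t=0$ and $g\in Z$.

Since $N$ normalizes each line $\C w_{u,v}$, it remains to show that
$N\leq G_f$. For $u,v\neq0$ the group $G_f$ contains $w_{0,v}=d_v^2$ and
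$w_{u,0}=hw_{0,u}h$, so it contains every $w_{u,v}$. By the second rule in
(\ref{rules}) it then contains the scalar $\chi(b_1)=i$, and for even $f$
we are done. For odd $f$ we use, as in \cite{NQRS}, the element $(hd_1)^3$.
The matrix
$\pi(hd_1)=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ has
order 3, so $(hd_1)^3=zw_{s,t}$ with $z\in Z\cap G_f$. The entries of
$(hd_1)^3$ lie in $\sqrt2\,\Q(i)$. Hence $z\notin\Q(i)$, and $z$ generates
$Z$.
\eb

\section{The invariant ring over $\F_4$}\label{secf4}

In this section $\F=\F_4=\{0,1,\omega,\omega^2\}$. The basis $\{b_1,b_2\}$
is necessarily $\{\omega,\omega^2\}$, so $\chi$ takes the values
$1,-1,i,i$ at $0,1,\omega,\omega^2$. The Galois group acts through the
involution $\gamma(x_a):=x_{a^2}$, and we put
$W:=\langle G_2,\gamma\rangle$. By Theorem \ref{struct}, $G_2$ contains the
scalar $i$ and has order $4\cdot16\cdot60=2^8\cdot3\cdot5$.

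\begin{thm}\label{f4}
The polynomials $\cwe(Q_n)$, $n=4,8,12,20$, are algebraically independent,
and
$$\Inv(W)=\C[\cwe(Q_4),\cwe(Q_8),\cwe(Q_{12}),\cwe(Q_{20})].$$
Their Jacobian determinant $J\neq0$ is homogeneous of degree $40$ and
satisfies $\gamma(J)=-J$, and
$$\Inv(G_2)=\Inv(W)\oplus\Inv(W)\,J .$$
\end{thm}

A {\sf reflection} is a linear map of finite order whose fixed space is a
hyperplane. We use two classical facts, valid for any finite group
$H\leq\GL(V)$ generated by reflections (see
\cite[Chapter V, \S5]{Bou}).
\begin{itemize}
\item[(A)] $\Inv(H)$ is generated by $\dim V$ algebraically independent
homogeneous polynomials \cite{ST54}, \cite{Che55}.
\item[(B)] The Jacobian determinant $J$ of such generators is non-zero, and
$\Inv(H)J$ is the set of polynomials $F$ with $g(F)=\det(g)^{-1}F$ for all
$g\in H$ \cite{Ste60}.
\end{itemize}
To prove the theorem we check that these facts apply to $W$, reduce the
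weight enumerators modulo $p$, and deduce that each of them is a new
generator.

\begin{lem}\label{refl}
The group $W$ is finite and generated by reflections. Moreover
$W=G_2\cup G_2\gamma$, and the determinant is $1$ on $G_2$ and $-1$ on
$G_2\gamma$.
\end{lem}

\proof
Both $\chi$ and $\psi$ are unchanged by $a\mapsto a^2$. So $\gamma$
conjugates $m_r,d_r,h$ to $m_{r^2},d_{r^2},h$, and $W=G_2\cup G_2\gamma$.

Let $W_0$ be the normal subgroup generated by all reflections in $W$. Each
$m_r\gamma$, including $\gamma$, exchanges two variables and fixes the
other two. The involution $h\gamma$ has trace $\frac12\sum_a\psi(a^3)=2$.
So all these maps are reflections of determinant $-1$. It follows that
$\gamma,m_r,h\in W_0$ and $\det m_r=\det h=1$.

From $\chi(1)\chi(\omega)\chi(\omega^2)=1$ we get $\det d_r=1$ and
$d_1d_\omega d_{\omega^2}=\id$. The three maps $d_r=m_r^{-1}d_1m_r$ have
the same image $\delta$ in $W/W_0$, and $\delta^3=\delta^4=1$. Hence
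$\delta=1$ and $W=W_0$.
\eb

\begin{lem}\label{cong}
For every prime $p\equiv3\pmod4$ we have $\cwe(Q_{p+1})\in\Inv(W)$ and
$$\cwe(Q_{p+1})\equiv\sum_{a\in\F}x_a^{p+1}\pmod p .$$
\end{lem}

\proof
Invariance under $G_2$ follows from Proposition \ref{QR} and Theorem
\ref{inv}. The map $c(X)\mapsto c(X)^2=\sum_jc_j^2X^{2j}$ induces a
bijection of the code which squares the entries of a word and rearranges
them. This gives invariance under $\gamma$.

The cyclic shift of the first $p$ coordinates acts on the code without
changing the monomials $\x_c$. Its orbits have length $p$, except for the
four constant words, all of which belong to the code.
\eb

\begin{lem}\label{new}
For $n=4,8,12,20$, the invariant $\cwe(Q_n)$ is not a polynomial in
homogeneous invariants of $G_2$ of degree less than $n$.
\end{lem}

\proof
For $n=4$ this is clear, since the scalar $i$ excludes invariants of
degrees $1,2,3$. So let $n=p+1$ with $p\in\{7,11,19\}$.

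Some $g\in G_2$ has a primitive $n$-th root of unity $\zeta$ as an
eigenvalue. For $n=12$ or 20, take $i$ times an element of order 3 or 5,
which exists by Cauchy's theorem. For $n=8$ take $w_{1,0}d_\omega$, which
maps $x_0\mapsto x_1\mapsto ix_0$. Let $M$ be the unitary matrix with
$g(x_a)=\sum_bM_{ab}x_b$, and let $E\leq\C^4$ be its $\zeta$-eigenspace. A
homogeneous invariant $F$ of degree $k$ satisfies
$$F(\xi)=F(M\xi)=\zeta^kF(\xi)\qquad(\xi\in E),$$
so it vanishes on $E$ if $0<k<n$. It is therefore enough to show that
$\cwe(Q_n)$ does not vanish on $E$.

The orthogonal projection onto $E$ is
$$P=\frac1{|G_2|}\sum_{k=1}^{|G_2|}\zeta^{-k}M^k .$$
The entries of $M$ lie in $\Z[i,\frac12]$, and 4 divides $n$, so those of
$P$ lie in the ring $R:=\Z[\zeta,\frac1{30}]$. Complex conjugation and the
$p$-th power map induce ring endomorphisms of $R/pR$. They coincide,
because $\zeta^p=\zeta^{-1}=\overline\zeta$. Evaluating $\cwe(Q_n)$ at the
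four columns $P_b\in E$ of $P$, we obtain from Lemma \ref{cong}
$$\sum_b\cwe(Q_n)(P_b)\equiv\sum_{a,b}P_{ab}^{\,p+1}
\equiv\sum_{a,b}P_{ab}\overline{P_{ab}}\pmod{pR}.$$
The last sum is $\tr(PP^*)=\tr P=\dim E$. This is one of $1,2,3,4$, hence a
unit of $R$. But $p$ is not a unit of $R$, since no $30^k/p$ is an
algebraic integer. So the left hand side is not zero.
\eb

\noindent\underline{Proof of Theorem \ref{f4}.}\
By Lemma \ref{refl} and (A), the ring $\Inv(W)$ has four algebraically
independent homogeneous generators. By Lemmas \ref{cong} and \ref{new},
each of $n=4,8,12,20$ occurs among their degrees, and so occurs exactly
once. By the same lemmas $\cwe(Q_n)$ is a non-zero multiple of the
generator of degree $n$ plus a polynomial in the generators of smaller
degree. Hence the four weight enumerators also generate $\Inv(W)$ and are
algebraically independent.

Their Jacobian $J$ has degree $3+7+11+19=40$. The ring $\Inv(G_2)$ is the
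direct sum of the two eigenspaces of the involution $\gamma$. The
eigenspace for $+1$ is $\Inv(W)$. By Lemma \ref{refl}, the eigenspace for
$-1$ consists of the polynomials $F$ with $g(F)=\det(g)^{-1}F$ for all
$g\in W$, and by (B) this is $\Inv(W)J$.
\eb

\section{Generation by weight enumerators}

In this section $q$ is again any power of 2. The theorem below is a special
case of the main theorem of \cite{NRS04}, \cite{book}. Our proof is a dual
form of the induction by which Nebe, Rains and Sloane
\cite[Section 4]{NRS01} proved Runge's theorem \cite{Run96} on binary
codes.

\begin{thm}\label{all}
The complete weight enumerators of the doubly-even self-dual codes over
$\F$ span $\Inv(G_f)$.
\end{thm}

\proof
Read $\x_y$ as the tensor $x_{y_1}\otimes\cdots\otimes x_{y_n}$. Then
(\ref{act}) still holds, and $\sum_{c\in C}\x_c$ is an invariant tensor for
each doubly-even self-dual $C\leq\F^{\,n}$. Every homogeneous invariant of
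degree $n$ comes from a symmetric invariant tensor. So it suffices to show
that an invariant tensor $\sum_yT(y)\x_y$ orthogonal to all these code
tensors is zero. Writing $T(A):=\sum_{y\in A}T(y)$, we are assuming that
$T(C)=0$ for all doubly-even self-dual $C$.

Invariance under $m_r$ and $h$ gives $T(ry)=T(y)$ and
$T(A^\perp)=q^{n/2-\dim A}\,T(A)$ for every code $A$. If $T(y)\neq0$,
invariance under the $d_r$ gives $\chi(re_1(y))\psi(r^2e_2(y))=1$ for all
$r$. Squaring shows that $e_1(y)=0$, and then also $e_2(y)=0$.

We claim that $T(A)=0$ for every doubly-even code $A$, and use downward
induction on $\dim A$. Let $\dim A<n/2$, and let $A_1,\ldots,A_k$
($k\geq0$) be the doubly-even codes containing $A$ with codimension 1. The
sets $A_j\setminus A$ are disjoint subsets of $A^\perp\setminus A$, and by
(\ref{polar}) they cover the support of $T$ there. Since $T(A_j)=0$ by
induction,
$$(q^{n/2-\dim A}-1)\,T(A)=T(A^\perp\setminus A)
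=\sum_{j=1}^kT(A_j\setminus A)=-k\,T(A).$$
The factor on the left is positive, so $T(A)=0$.

In particular $T(0)=0$. If $T(y)\neq0$, then $\F y$ is doubly-even and
$0=T(\F y)=(q-1)T(y)$, a contradiction.
\eb

\end{document}
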